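\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\head}{\mathsf h}
\newcommand{\tail}{\mathsf t}
\newcommand{\ve}{\varepsilon}
\newcommand{\down}[1]{\lfloor #1\rfloor_B}
\DeclareMathOperator{\Succ}{succ}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{Gambling without a Minimum Stake}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gambler who detects a pattern in a binary sequence can profit from it only through the wagers she is allowed to place. A set of wagers $B$ \emph{anticipates} a set $A$ if every betting strategy with wagers in $A$ is matched by countably many strategies with wagers in $B$: whenever it becomes infinitely rich, so does one of them. Bavly and Peretz proved that, for two classes of pairs, this happens exactly when $A$ \emph{scales} into $B$, that is, when a positive multiple of $A$ lies in the closure of $B$. In both classes $B$ has a minimum stake.

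We extend their characterization to sets that accumulate at zero. For bounded $A$ and $B$, scaling remains necessary whenever an explicit index vanishes. The index combines the covering numbers of $B$ with the accuracy of approximate copies of $A$ in $B$. We then decide anticipation exactly for two classes. If $B$ is bounded and evenly spread, and $A$ has a minimum and a maximum stake, the criterion is that $A$ scales into $B$ or the index is positive. If $B$ is a bounded set of floating-point numbers of fixed precision, and $A$ is arbitrary, the criterion is the divergence of an integral, which for bounded $A$ means scaling. We also show that a sequence with monotone ratios anticipates every set exactly when it decays at most polynomially, and that countably many gamblers can be stronger than one.
\end{abstract}
\maketitle
\noindent\textbf{Keywords:} repeated games, gambling, martingales, restricted wagers, algorithmic randomness, box dimension.\\
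\textbf{JEL classification:} C72, C73.

\section{Introduction}
Recognizing a regularity in a stream of data is one task, and turning it into money is another. The second depends on the actions at one's disposal. This paper asks how much is lost by a gambler who may bet as little as he likes, but who must round his bets to a prescribed set.

\subsection{The casino game}
We use the game of \citet{bp}. A casino announces an infinite sequence of heads and tails, and gamblers bet on each announcement at even odds. Gambler 0 takes her wagers from a set $A$. Countably many \emph{regular} gamblers take theirs from a set $B$. Everyone has finite initial wealth and no credit. Gambler 0 declares her strategy first, the regular gamblers declare theirs next, and the casino chooses the sequence last. The casino wants her wealth, and nobody else's, to tend to infinity. If she and the casino can guarantee this, then $A$ \emph{evades} $B$. Otherwise $B$ \emph{anticipates} $A$.

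If $rA\subseteq B$ for some $r>0$, one regular gambler can copy her. If he cannot copy her and $B$ has a minimum stake, the casino has a natural plan: make him poor, and then let him lose whenever he bets. After finitely many losses he drops out. Without a minimum stake he need never drop out. Moreover, the regular gamblers can correct one another's rounding errors.

To see the effect, let gambler 0 wager $1$ or $\pi$. We show that she evades the set $\{2^{-n}\}$. Against the set $\{n^{-2}\}$ she can beat any one opponent, but she cannot beat countably many. Finally, she is known to evade the integers, yet she does not evade the union of the integers and $\{2^{-n}\}$.

\subsection{Restricted wagers and randomness}
In algorithmic randomness, a sequence counts as unpredictable if no computable strategy gets rich on it. There are countably many such strategies, so the game above compares the notions of randomness given by different wager sets. \citet{bst} began this study with integer wagers. \citet{chalcraft} proved that for finite sets anticipation amounts to containing a proportional copy. \citet{peretz} showed that this fails for infinite sets, since wagers in $[0,1]$ are as good as unrestricted ones. A related model, in which the minimum stake shrinks with time, is studied by \citet{bf}.

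The closest work is \citet{bp}. They proved the proportionality criterion when $A$ is bounded and $B$ has a minimum stake, and also when $B$ is well ordered. They conjectured that a minimum stake alone suffices. They also asked what happens to sets that accumulate at zero, naming $\{2^{-n}\}$, $\{1/n\}$ and $\R_+$, and whether countably many gamblers can be stronger than one. All the evasion results in these comparisons of fixed wager sets use a minimum stake.

\subsection{Our contribution}
We treat the complementary case, in which there is no minimum stake. Theorem~\ref{thm:index} extends the proportionality criterion to all bounded pairs for which a certain index vanishes. Theorem~\ref{thm:spread} shows that this condition is exact for evenly spread sets, such as $\{e^{-\sqrt n}\}$. Theorem~\ref{thm:grid} decides anticipation for every $A$ when $B$ is a bounded subset of finitely many geometric progressions with a common ratio. There the sufficient condition of Bavly and Peretz turns out to be necessary.

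Three further theorems concern the sets that are as good as $\R_+$, the interaction of small and large wagers, and a single regular gambler. Together these results settle the comparison of the three sets named above and separate one gambler from countably many. We do not obtain a criterion for all pairs.

Section~\ref{sec:results} states the results and gives examples. Sections~\ref{sec:index}--\ref{sec:single} contain the proofs, and Section~\ref{sec:further} lists what is left open.

\section{Definitions and Results}\label{sec:results}
A \emph{martingale} is a function $M\colon\{\head,\tail\}^*\to\R$ with $M(\sigma\head)+M(\sigma\tail)=2M(\sigma)$ for all $\sigma$. Its \emph{increment} is $M'(\sigma)=M(\sigma\head)-M(\sigma)$, and its initial value is $M(\ve)$, where $\ve$ is the empty string. For $A\subseteq\R_+=[0,\infty)$, it is an \emph{$A$-martingale} if $|M'|$ takes values in $A$. It \emph{succeeds} on an infinite sequence $X$ if, along the prefixes of $X$, we always have $|M'|\le M$ and $M$ tends to infinity. The set of such $X$ is $\Succ(M)$.

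\begin{definition}[\citealp{bp}]
A set $B$ \emph{anticipates} $A$ if for every $A$-martingale $M$ there are countably many $B$-martingales $N_i$ with $\Succ(M)\subseteq\bigcup_i\Succ(N_i)$. It \emph{singly anticipates} $A$ if one $B$-martingale always suffices. The set $A$ \emph{evades} $B$ if $B$ does not anticipate $A$, and it \emph{scales} into $B$ if $rA\subseteq\bar B$ for some $r>0$.
\end{definition}

We recall three facts from \citet{bp}, numbered as in the arXiv version.
\begin{itemize}
\item[(F1)] Neither form of anticipation is affected by replacing a set with its closure or with a positive multiple. In particular, scaling implies single anticipation (Lemmas 3 and 5 and the discussion between them).
\item[(F2)] If $A$ is bounded and $0\notin\overline{B\setminus\{0\}}$, or if $B$ is well ordered, then anticipation implies scaling (Theorems 6 and 7).
\item[(F3)] If $f\colon\R_+\to\R_+$ is non-increasing, $\int_0^\infty f=\infty$, and $f(x)(A\cap[0,x])\subseteq\bar B$ for all $x$, then $B$ singly anticipates $A$ (Theorem 8$^*$).
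\end{itemize}

Throughout, $A$ and $B$ are closed, each contains a positive number, and $0\in B$. By (F1), the last assumption costs nothing when $B$ accumulates at zero. We omit $0$ when listing the elements of $B$. A martingale can be stopped at its first attempt to bet more than it has, without changing where it succeeds. So when the wager $0$ is allowed, we may take martingales to be non-negative. We say that $A$ has \emph{table limits} if $A\setminus\{0\}$ is bounded and bounded away from zero.

We measure $B$ in three ways. The error of rounding down is described by
\[
\down{y}=\max(B\cap[0,y]),\qquad
\eta(x)=\sup_{0<y\le x}\frac{y-\down{y}}{y},\qquad \eta(0)=0 .
\]
For bounded $B$, let $\nu(x)$ be the least number of closed intervals of length $x$ that cover $B$. The upper and lower \emph{box dimensions} of $B$ are the upper and lower limits of $\log\nu(x)/\log(1/x)$ as $x\to0$. For bounded $A$, the error of copying $A$ at ratio $r$ is
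\[
\delta(r)=\max_{a\in A}\dist(ra,B).
\]
This function is continuous, and $A$ scales into $B$ exactly when it has a positive zero.

\begin{definition}
If $A$ and $B$ are bounded and $A$ does not scale into $B$, their \emph{index} is
\[
\kappa(A,B)=\limsup_{r\to0}\frac{\log\nu\bigl(\delta(r)^2\bigr)}{\log(1/r)} .
\]
A bounded set $B$ is \emph{evenly spread} if there is $c>0$ such that $\eta(x)\le\nu(x^2)^{-c}$ for all small $x>0$.
\end{definition}

An evenly spread set has $\eta(x)<1$ for small $x$, so it is infinite. Hence $\nu(x)\to\infty$ and $\eta(x)\to0$ as $x\to0$. Since $\nu(x/C)\le\lceil C\rceil\nu(x)$, neither notion changes when $A$ or $B$ is multiplied by a positive constant.

\begin{theorem}\label{thm:index}
Let $A$ and $B$ be bounded. If $A$ does not scale into $B$ and $\kappa(A,B)=0$, then $A$ evades $B$.
\end{theorem}

\begin{theorem}\label{thm:spread}
Let $A$ have table limits and let $B$ be bounded and evenly spread. Then $B$ anticipates $A$ if and only if $A$ scales into $B$ or $\kappa(A,B)>0$.
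\end{theorem}

For the second class, call a set $\{\theta^j\gamma:j\in\Z,\ \gamma\in K\}$ a \emph{grid}, where $0<\theta<1$ and $K$ is a finite set of positive numbers. The positive numbers with at most $p$ significant binary digits form a grid.

\begin{theorem}\label{thm:grid}
Let $B$ be bounded, with $B\setminus\{0\}$ contained in a grid. Let $A$ be arbitrary, normalized so that $1\in A$. For $x\ge1$ put
\[
q(x)=\max\{r\ge0: r(A\cap[0,x])\subseteq B\}.
\]
The following are equivalent: \textup{(a)} $B$ anticipates $A$; \textup{(b)} $B$ singly anticipates $A$; \textup{(c)} $\int_1^\infty q(x)\,dx=\infty$. For bounded $A$, they hold if and only if $A$ scales into $B$.
\end{theorem}

For example, $\{2^{-n}\}$ anticipates exactly the subsets of the sets $\{0\}\cup\{c2^j:j\in\Z\}$, $c>0$. Among the numbers in $[0,1]$, those with at most $p+1$ significant digits evade those with at most $p$.

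Next consider $B=\{e^{-n^\gamma}\}$ with $0<\gamma<1$. Here $\nu(x)$ and $1/\eta(x)$ both lie between two positive powers of $\log(1/x)$, so $B$ is evenly spread. By Theorem~\ref{thm:spread}, it anticipates a set with table limits exactly when that set scales into $B$, or when $\delta(r)\le\exp(-r^{-c})$ for some $c>0$ and arbitrarily small $r$.

Finally let $B=\{b_n\}$ with $b_{n+1}/b_n\to0$, which covers $\gamma>1$. Then anticipation is equivalent to scaling for \emph{every} $A$. Indeed, if $A$ does not scale into $B$, it has two positive elements $a\ne a'$. Only finitely many $r>0$ satisfy $ra,ra'\in B$, so some finite subset of $A$ containing $a,a'$ does not scale into $B$. For that subset $\delta(r)/r$ is bounded away from zero as $r\to0$. As $\nu(x)=O(\log(1/x))$, Theorem~\ref{thm:index} applies.

The next corollary shows that the alternative $\kappa>0$ does occur, but rarely.

\begin{cor}
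Let $B$ be bounded, of upper box dimension zero. The set of $\theta\in(0,1)$ for which $B$ anticipates $\{\theta,1\}$ has Hausdorff dimension zero. If $B$ is also evenly spread, this set is comeager.
\end{cor}
\begin{proof}
If $\delta(r)\ge r^2$ for all small $r$, then $\kappa=0$. So, by Theorem~\ref{thm:index}, anticipation requires that $\theta$ be a ratio of two elements of $B$, or that $\delta(r)<r^2$ for arbitrarily small $r$. The ratios form a countable union of Lipschitz images of subsets of $B\times B$, which has dimension zero. If $\delta(r)<r^2$ with $2^{-n}\le r\le2^{1-n}$, then $\theta$ is within $O(2^{-n})$ of a ratio of two points of a fixed $4^{-n}$-net of $B$. There are $2^{o(n)}$ such ratios, so the $\theta$ for which this happens infinitely often also form a set of dimension zero.

Now let $B$ be evenly spread. For positive $b\in B$ choose $\epsilon_b>0$ with $\nu(\epsilon_b^2)\ge1/b$. Let $U_n$ be the set of $\theta$ with $\dist(\theta b,B)<\epsilon_b$ for some $b\in B\cap(0,1/n)$. It is open, and it is dense because $\eta(b)\to0$. For $\theta\in\bigcap_nU_n$ we have scaling or $\kappa\ge1$, and Theorem~\ref{thm:spread} applies.
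\end{proof}

We turn to the sets that are as good as unrestricted wagers.

\begin{theorem}\label{thm:universal}
\textup{(a)} If $\eta(x)\le x^c$ for some $c>0$ and all small $x$, then $B$ anticipates $\R_+$.

\textup{(b)} If $B$ is bounded and has lower box dimension zero, then $[0,1]$ evades $B$.
\end{theorem}

\begin{cor}
Let $b_n$ decrease strictly to $0$, with $b_{n+1}/b_n$ monotone. Then $\{b_n\}$ anticipates every set if and only if $b_n\ge n^{-C}$ for some $C$ and all large $n$.
\end{cor}
\begin{proof}
If $b_n<n^{-C}$, then $\nu(n^{-C})\le n$. So if the condition fails, the lower box dimension is zero. If it holds, the ratios must be non-decreasing, and
\[
1-\frac{b_{n+1}}{b_n}\le\log\frac{b_n}{b_{n+1}}\le\frac{\log(b_1/b_n)}{n-1}=O\Bigl(\frac{\log n}{n}\Bigr).
\]
This bounds $\eta(x)$ for $b_{n+1}\le x<b_n$, so $\eta(x)\le x^{1/(2C)}$ for small $x$.
\end{proof}

Thus $\{1/n\}$ and $\R_+$ anticipate each other, while $\{2^{-n}\}$ is strictly weaker.

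One might hope to merge Theorem~\ref{thm:grid} with (F2), by allowing $B$ to be sparse near zero and arbitrary elsewhere. This is impossible.

\begin{theorem}\label{thm:union}
Suppose that $\sup_x\eta(x)<1$, and that $y-\down y=O(y^{1-c})$ as $y\to\infty$, for some $c\in(0,1]$. Then $B$ anticipates $\{0\}\cup[1,\infty)$.
\end{theorem}

In particular $\Z_+\cup\{2^{-n}\}$ anticipates $\{1,\pi\}$, although $\{1,\pi\}$ does not scale into it and evades each of its two parts.

For one regular gambler we need no further hypothesis on $B$. Call an interval $[r',r]\subset(0,\infty)$ \emph{blocked} if $[ar',ar]$ meets $B$ for every $a\in A$.

\begin{theorem}\label{thm:single}
Let $A$ have table limits. Then $B$ singly anticipates $A$ if and only if there is a sequence $r_1\ge r_2\ge\dots>0$ such that $\sum_jr_j=\infty$ and every $[r_{j+1},r_j]$ is blocked.
\end{theorem}

Scaling corresponds to a constant sequence. Take $A=\{1,\pi\}$ and $B=\{n^{-2}\}$. There is no scaling, so a sequence with blocked intervals is strictly decreasing. Each of its intervals contains a point of $B$, and each point is used at most twice. Hence $\sum_jr_{j+1}\le2\sum_nn^{-2}<\infty$. So $B$ does not singly anticipate $A$, although it anticipates $A$ by Theorem~\ref{thm:universal}(a).

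\section{Proof of Theorem~\ref{thm:index}}\label{sec:index}
The plan is to replace all the regular gamblers by one opponent, whose wealth is a weighted sum of theirs. His wagers are weighted sums of elements of $B$, and we choose the weights so that these sums leave many gaps. Gambler 0 aims her wagers at the gaps. The casino can then keep the opponent's wealth below a bounded concave function of hers.

\subsection{Ladders}
Let $S\subseteq\R$ be closed. A \emph{ladder} for $S$ consists of positive slopes $r_0>r_1>\cdots$, finitely or infinitely many, and positive wagers $a_1,a_2,\ldots\in A$, such that the \emph{rungs} $[a_jr_j,a_jr_{j-1}]$ are disjoint from $S$. Its \emph{cost} is $\sum_ja_jr_{j-1}$. It is \emph{complete} if $r_j\to0$. A finite ladder \emph{crosses} the interval between its first and last slopes, and its \emph{margin} is the least distance from a rung to $S$.

The following lemma is a version of the ratio minimization of \citet{bp}, in which the target ratio decreases as gambler 0 gets richer.

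\begin{lemma}\label{lem:ladder}
Suppose that $S$ has a complete ladder of finite cost, and let $m_1\ge a_1$. There is an $A$-martingale $M$ with $M(\ve)=m_1$ and the following property. For every non-negative martingale $N$ with increments in $S$ and $N(\ve)\le r_0(m_1-a_1)$, there is $X\in\Succ(M)$ along which $N$ is bounded.
\end{lemma}
\begin{proof}
Choose lengths $\ell_j\ge a_j+a_{j+1}$, $j\ge1$, with $\sum_j\ell_j=\infty$ and $\sum_jr_j\ell_j<\infty$. This is possible: $\sum_jr_j(a_j+a_{j+1})$ is at most twice the cost, and we may add $1$ to $\ell_j$ along a subsequence on which $r_j$ is summable. Put $m_0=0$ and $m_{j+1}=m_j+\ell_j$ for $j\ge1$. Let $g$ be continuous, with $g(0)=0$ and slope $r_j$ on $[m_j,m_{j+1}]$. It is strictly increasing and bounded.

The zones $Z_j=[m_{j-1}+a_j,\,m_{j+1}-a_j]$, $j\ge1$, cover $[a_1,\infty)$, and every bounded set meets only finitely many of them. Let $M$ bet $a_j$ on heads, where $j$ is the least index such that $Z_j$ contains its current value. Below $a_1$, let it bet $a_1$. For $m\in Z_j$ we have $m\ge a_j$ and
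\[
g(m+a_j)-g(m)\ge a_jr_j,\qquad g(m)-g(m-a_j)\le a_jr_{j-1}.
\]

Let $\mu_j>0$ be the distance from the $j$th rung to $S$. When $M$ uses zone $j$, either $N'\le a_jr_j-\mu_j$ or $N'\ge a_jr_{j-1}+\mu_j$. The casino chooses heads in the first case and tails in the second. Either way $N-g(M)$ falls by at least $\mu_j$.

Initially $N-g(M)\le-g(a_1)$. By induction this inequality persists, and since $N\ge0$ it keeps $M\ge a_1$. It also gives $N\le\sup g$. Finally $N-g(M)\ge-\sup g$, so each zone is used only finitely often. Hence $M\to\infty$.
\end{proof}

\subsection{Pooling the regular gamblers}
Assume that $B\subseteq[0,1]$, and write $\tilde B=B\cup(-B)$ and $J_n=[2^{-n},2^{1-n}]$ for $n\ge1$. Given summable weights $\lambda_i\in(0,1]$, let
\[
S_k=\{\lambda\cdot b:b\in\tilde B^k\},\qquad\text{where}\quad \lambda\cdot b=\sum_{i\le k}\lambda_ib_i .
\]

\begin{lemma}\label{lem:pool}
Suppose that for every large $n$ there are $k(n)$ and a ladder for $S_{k(n)}$ that crosses $J_n$ with margin greater than $\sum_{i>k(n)}\lambda_i$. If these ladders have finite total cost, then $A$ evades $B$.
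\end{lemma}
\begin{proof}
The set $S=\{\sum_{i=1}^\infty\lambda_ib_i:b_i\in\tilde B\}$ is compact, and each of its points is within $\sum_{i>k}\lambda_i$ of $S_k$. So the given ladders join into a complete ladder for $S$ of finite cost. Take $M$ from Lemma~\ref{lem:ladder} with $m_1=2a_1$.

Let $N_1,N_2,\ldots$ be non-negative $B$-martingales. Choose $i_1<i_2<\cdots$ with $\sum_l\lambda_{i_l}N_l(\ve)\le r_0a_1$. Then $N=\sum_l\lambda_{i_l}N_l$ is a non-negative martingale, and its increments lie in $S$ because $0\in B$. On some $X\in\Succ(M)$ it is bounded, and so is every $N_l$.
\end{proof}

The next lemma lets us deal with one value of $k$ at a time.

\begin{lemma}\label{lem:diagonal}
Let $x_{k,n}>0$ and $c_{k,n}\ge0$, with $\sum_nc_{k,n}<\infty$ for each $k$. There are $n_1$, positive integers $k(n)$ for $n\ge n_1$, and summable numbers $L_i\in(0,1]$ such that
\[
\sum_{n\ge n_1}c_{k(n),n}<1,\qquad \sum_{i>k(n)}L_i<x_{k(n),n}\quad(n\ge n_1).
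\]
The $L_i$ can be taken to be powers of any given $\theta\in(0,1)$.
\end{lemma}
\begin{proof}
Choose $n_1<n_2<\cdots$ with $\sum_{n\ge n_k}c_{k,n}<2^{-k}$, and put $k(n)=k$ for $n_k\le n<n_{k+1}$. Take $L_i\le2^{-i}$ so small that $L_i<2^{-i}x_{k(n),n}$ whenever $n_1\le n<n_i$. It remains to note that $i>k(n)$ implies $n<n_i$.
\end{proof}

\subsection{Random weights}
We now prove Theorem~\ref{thm:index}. Special weights may allow rounding errors to cancel, so we randomize them, in the spirit of the projection theorem of \citet{marstrand}.

Normalize so that $\max A=1$ and $B\subseteq[0,1]$. Then $0<\delta(r)\le r$ for all $r>0$. Since $\kappa=0$, for every $\epsilon>0$ there is $C_\epsilon$ such that
\begin{equation}\label{eq:thin}
\nu(r^2)\le\nu\bigl(\delta(r)^2\bigr)\le C_\epsilon r^{-\epsilon}\qquad(0<r\le1).
\end{equation}

Fix $k$ and $n$, and put
\[
\rho=2^{-n},\qquad \delta_*=\min\{\delta(r):\rho/(2k)\le r\le1\},\qquad x=x_{k,n}=\rho^2\delta_* .
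\]
Note that $x\le\rho^3\le\rho/4$. Choose $F\subseteq\tilde B$ with $|F|\le2\nu(x/k)$, such that every point of $\tilde B$ is within $x/k$ of $F$. We have $x/k\ge\min\{(\rho^2/k)^2,\delta_*^2\}$. So \eqref{eq:thin} gives $|F|=\rho^{-o(1)}$ as $n\to\infty$ with $k$ fixed. Therefore the numbers
\[
c_{k,n}=32k\rho|F|^{2k}+2\rho\bigl(2|F|^k+1\bigr)
\]
are summable over $n$. Take $L_i$ and $k(n)$ from Lemma~\ref{lem:diagonal}. Let $\lambda_i=L_i\xi_i$, where the $\xi_i$ are independent and uniform on $[1/2,1]$.

Consider $n\ge n_1$ and $k=k(n)$. Call $b\in F^k$ \emph{large} if $L_i|b_i|\ge\rho/(2k)$ for some $i$. For each large $b$, fix such an $i$ and a wager $a(b)\in A$ with $\dist(a(b)|b_i|,B)=\delta(|b_i|)$. Both $L_i$ and $|b_i|$ are at least $\rho/(2k)$. Hence, for every $b'\in F^k$, the coefficient of $\xi_i$ in $a(b)\,\lambda\cdot b-\lambda\cdot b'$ has absolute value at least $\rho\delta_*/(2k)$. Conditioning on the other $\xi_j$ gives
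\[
\Pr\bigl(|a(b)\,\lambda\cdot b-\lambda\cdot b'|\le4x\bigr)\le2\cdot8x\cdot\frac{2k}{\rho\delta_*}=32k\rho .
\]
Summed over all $b$, $b'$ and $n\ge n_1$, these probabilities total less than $1$. So we can fix weights such that, for every $n\ge n_1$,
\begin{equation}\label{eq:separated}
|a(b)\,\lambda\cdot b-\lambda\cdot b'|>4x\qquad\text{for all large }b\text{ and all }b'\in F^k .
\end{equation}

It remains to build a ladder across $J_n$. Every point of $S_k$ is within $x$ of the set $T=\{\lambda\cdot b:b\in F^k\}$. Cut $J_n$ at the points $t\pm2x$, $t\in T$. This gives at most $2|F|^k+1$ closed intervals, of two kinds.
\begin{itemize}
\item The interval is at distance at least $2x$ from $T$. Use the wager $1$. The rung is at distance at least $x$ from $S_k$.
\item The interval lies in $[t-2x,t+2x]$ for some $t=\lambda\cdot b\in T$. Then $t\ge\rho-2x\ge\rho/2$, so $b$ is large. Use the wager $a(b)\in(0,1]$. By \eqref{eq:separated}, the rung is at distance at least $4x-2x-x=x$ from $S_k$.
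\end{itemize}
Each rung costs at most $2\rho$. So the ladder has margin at least $x_{k,n}$ and cost at most $c_{k,n}$, and Lemma~\ref{lem:pool} completes the proof. \qed

\section{Proof of Theorem~\ref{thm:spread}}\label{sec:spread}
By Theorem~\ref{thm:index} and (F1), we need only show that $\kappa>0$ implies anticipation. One regular gambler, the leader, copies gambler 0 at ratios where his error is very small. A finite team of helpers bets on that error. Then the casino cannot hold the leader back without enriching a helper.

We write $\omega=+1$ or $-1$ according as the next outcome is heads or tails. For a function $\Phi$ on strings, $\Delta\Phi$ is its resulting change. Thus $\Delta M=\omega M'$.

\subsection{Helpers}
The first lemma is the upcrossing argument, used in this form by \citet{peretz} and \citet{bf}.

\begin{lemma}\label{lem:upcross}
For every non-negative $B$-martingale $H$ there are countably many $B$-martingales such that, on every sequence along which $H$ is unbounded, one of them succeeds.
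\end{lemma}
\begin{proof}
For each integer $p\ge1$, let $H^{(p)}$ start with $p$. It copies the bets of $H$ from each time when $H<p$ until the next time when $H>p+1$, and passes otherwise. Its value is always at least the number of completed copying periods. If $H$ is unbounded along $X$, then either $H$ succeeds on $X$, or some $H^{(p)}$ completes infinitely many periods and succeeds.
\end{proof}

Next we let each helper correct the rounding error of the previous one, and follow the product of their values. Products of restricted martingales also appear in \citet{bfl}, where the restriction is to betting on one side.

\begin{lemma}\label{lem:helpers}
Let $u\colon\{\head,\tail\}^*\to[-1/2,1/2]$ and $k\ge1$. There are positive $B$-martingales $H_1,\dots,H_k$ with initial value $1$, and a function $v$ on strings, such that $\Lambda=\sum_i\log H_i$ satisfies
\[
\Delta\Lambda\ge\omega(u-v)-u^2,\qquad |v|\le|u|\,\eta\bigl(|u|\max_iH_i\bigr)^k .
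\]
\end{lemma}
\begin{proof}
At each string put $u_1=u$ and, for $i=1,\dots,k$,
\[
H_i'=\sign(u_i)\down{|u_i|H_i},\qquad u_{i+1}=u_i-H_i'/H_i .
\]
Let $v=u_{k+1}$. Then $|u_{i+1}|\le|u_i|\,\eta(|u|H_i)$, which gives the bound on $v$. The fractions $H_i'/H_i$ have a common sign and add up to $u-v$, so their squares add up to at most $u^2$. Now use $\log(1+z)\ge z-z^2$ for $|z|\le1/2$.
\end{proof}

\subsection{The leader}
Normalize so that $A\subseteq\{0\}\cup[\alpha,1]$, with $\alpha>0$, and $B\subseteq[0,1]$. Let $c$ be as in the definition of an evenly spread set. Since $\kappa>0$, there are $\beta>0$ and positive ratios with $r_1\le1/4$ and $r_{j+1}\le r_j/2$, such that $\delta_j=\delta(r_j)$ satisfies $\nu(\delta_j^2)\ge r_j^{-\beta}$. Fix an integer $k>1/(\beta c)$. We have $0<\delta_j\le r_j\eta(r_j)$. For each constant $C$ and large $j$ we also have $\eta(C\delta_j)\le\nu(C^2\delta_j^2)^{-c}=O(r_j^{\beta c})$. Therefore
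\begin{equation}\label{eq:small}
\delta_j=o(r_j),\qquad \eta(C\delta_j)^k=o(r_j).
\end{equation}

For $m\ge0$ define
\[
G_j(m)=j+r_jm-\frac{\delta_j}{r_j}e^{-r_jm},\qquad G(m)=\min_jG_j(m).
\]
Since $j-1+r_jm\le G_j(m)\le j+r_jm$, the minimum is attained and $G(m)\to\infty$ as $m\to\infty$. Let $j=j(m)$ be the least minimizer. From $G_j(m)\le G_{j+1}(m)$ we get $r_jm\le4$, so $j(m)\to\infty$ as $m\to\infty$. On $[m-1,m+1]$ the second derivative of $G_j$ is at most $-e^{-5}\delta_jr_j$. Hence, for $|y|\le\min\{1,m\}$,
\begin{equation}\label{eq:concave}
G(m+y)\le G(m)+\bigl(r_j+\delta_je^{-r_jm}\bigr)y-\tfrac12e^{-5}\delta_jr_jy^2 .
\end{equation}

Let $M$ be a non-negative $(A\cup\{0\})$-martingale, and at each string let $j=j(M)$. The leader $N$ has $N(\ve)=0$, and $N'$ is a point of $B\cup(-B)$ nearest to $r_jM'$. Put
\[
u=\bigl(r_j+\delta_je^{-r_jM}\bigr)M'-N',
\]
so that $|u|\le2\delta_j\le1/2$. Take $k$ helpers from Lemma~\ref{lem:helpers}.

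Fix $X\in\Succ(M)$. If a helper is unbounded along $X$, Lemma~\ref{lem:upcross} supplies a successful $B$-martingale. Suppose instead that all helpers are at most $C$ along $X$, and let $\Psi=N+\Lambda-G(M)$. When $M'=0$, no one bets and $\Delta\Psi=0$. Otherwise \eqref{eq:concave} and Lemma~\ref{lem:helpers} give
\[
\Delta\Psi\ge\delta_j\Bigl(\tfrac12e^{-5}\alpha^2r_j-4\delta_j-2\eta(2C\delta_j)^k\Bigr).
\]
Along $X$ we have $j\to\infty$, so by \eqref{eq:small} this is eventually positive. Thus $\Psi$ is bounded below. As $\Lambda\le k\log C$ and $G(M)\to\infty$, we conclude that $N\to\infty$. Since $|N'|\le1$, the martingale $N+l$ succeeds on $X$ for some integer $l$. The martingales used form a countable family that does not depend on $X$. \qed

\section{Proof of Theorem~\ref{thm:grid}}\label{sec:grid}
Normalize so that $B\subseteq[0,1]$. Then $q\le1$ and $q$ is non-increasing. If (c) holds, (F3) with $f(x)=q(\max\{x,1\})$ gives (b), and (b) implies (a). For bounded $A$ the function $q$ is eventually constant, and the constant is positive exactly when $A$ scales into $B$. It remains to assume $\int_1^\infty q<\infty$ and prove evasion.

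The idea is that in a grid every error is a fixed fraction of the wager. For generic weights the same is true of weighted sums. So a bounded number of rungs crosses each $J_n$, and the integral of $q$ bounds their total cost.

\subsection{Wagers that cannot be copied}
For $r>0$, let $w(r)$ be $1$ plus the length of $\{x\ge1:q(x)\ge r\}$. This function is finite and non-increasing, and $\int_0^1w=1+\int_1^\infty q$. Hence
\begin{equation}\label{eq:w}
\sum_n2^{-n}w\bigl(2^{-n}/(2k)\bigr)<\infty\qquad\text{for every }k.
\end{equation}

Let $\Gamma=\{\theta^j\gamma:j\in\Z,\ \gamma\in K\}$ be a grid containing $B\setminus\{0\}$. For each $\gamma\in K$, fix $a_\gamma\in A$ with $\gamma a_\gamma\notin\Gamma\cup\{0\}$, if there is one. For a positive $r=\theta^j\gamma\in B$, put $a(r)=a_\gamma$ if $a_\gamma$ exists. Otherwise use $q(2w(r))<r$ to choose $a(r)\in A\cap[0,2w(r)]$ with $ra(r)\notin B$. In that case $ra(r)\in\Gamma$, so $a(r)$ is a ratio of two points of $\Gamma$. In both cases
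\[
ra(r)\notin B,\qquad 0<a(r)\le Cw(r),
\]
where $C\ge1$ is a constant. Moreover, $\Gamma$ and all the sets $a(r)\Gamma$ lie in a single grid $\Gamma^*$ with the same ratio $\theta$.

Put $E=\Gamma^*\cup(-\Gamma^*)\cup\{0\}$. There is $\beta\in(0,1]$ such that distinct $e,e'\in E$ satisfy $|e-e'|\ge\beta\max\{|e|,|e'|\}$. As $E$ is closed, it follows that $D=E-E$ is closed. Also $D$ is countable and $\theta D=D$.

\subsection{The weights}
By avoiding a countable set at each step, choose $\xi_1,\xi_2,\ldots\in[1/2,1]$ such that $\xi\cdot d\ne0$ for all $k$ and all nonzero $d\in D^k$. The set $\{d\in D^k:\theta\le\|d\|_\infty\le1\}$ is compact. So, by homogeneity, there is $\epsilon_k\in(0,1]$ with
\begin{equation}\label{eq:generic}
|\xi\cdot d|\ge\epsilon_k\|d\|_\infty\qquad(d\in D^k).
\end{equation}

Fix $k$ and $n$. Put $\rho=2^{-n}$ and $\tau=\epsilon_k\beta/(4k)$, and define the finite set
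\[
A_{k,n}=\{1\}\cup\{a(r):r\in B,\ r\ge\rho/(2k)\}.
\]
Let $\lambda_i=L_i\xi_i$, where the $L_i\le1$ are arbitrary powers of $\theta$. We claim that every $s\in J_n$ has a wager $a\in A_{k,n}$ with
\begin{equation}\label{eq:relative}
\dist(as,S_k)\ge\tau as .
\end{equation}

If $a=1$ does not work, then $|s-\lambda\cdot b|<\tau s$ for some $b\in\tilde B^k$. Then $\lambda\cdot b\ge s/2$, so $L_i|b_i|\ge s/(2k)$ for some $i$. Take $a=a(|b_i|)\in A_{k,n}$. For any $b'\in\tilde B^k$, the vector with entries $d_j=aL_jb_j-L_jb_j'$ lies in $D^k$. Since $ab_i\ne b_i'$, we have $|d_i|\ge\beta as/(2k)$. By \eqref{eq:generic}, $|a\,\lambda\cdot b-\lambda\cdot b'|\ge2\tau as$, and \eqref{eq:relative} follows.

Cut $J_n$ into $\lceil2/\tau\rceil$ equal intervals, and use on each the wager that \eqref{eq:relative} gives for its left endpoint. This is a ladder for $S_k$ whose margin and cost are, respectively, at least and at most
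\[
x_{k,n}=\tfrac12\tau\rho\min A_{k,n},\qquad c_{k,n}=\lceil2/\tau\rceil\cdot2\rho\cdot Cw\bigl(\rho/(2k)\bigr).
\]
These bounds do not depend on the $L_i$, and $\sum_nc_{k,n}<\infty$ by \eqref{eq:w}. Choose the $L_i$ by Lemma~\ref{lem:diagonal} and apply Lemma~\ref{lem:pool}. \qed

\section{Proofs of Theorems~\ref{thm:universal} and~\ref{thm:union}}
For Theorem~\ref{thm:universal}(a) the helpers need no leader. Part (b) holds because gambler 0 can aim all her wagers at one good gap. In Theorem~\ref{thm:union}, a gambler with large wagers profits from the casino's efforts against the helpers, and so stays rich enough for his own rounding to be harmless.

\begin{proof}[Proof of Theorem~\ref{thm:universal}(a)]
Let $M$ be a martingale. After stopping it and adding a constant, we may assume $M\ge9$. Put $G(m)=\log\log m$ and $u=M'/(M\log M)$, so that $|u|\le1/\log M\le1/2$. Take $k\ge2/c$ helpers from Lemma~\ref{lem:helpers}. By Lemma~\ref{lem:upcross}, it suffices to show that on every $X\in\Succ(M)$ some helper is unbounded.

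Suppose that all are at most $C$ along $X$. As $u\to0$ along $X$, eventually $|v|\le C^2|u|^3\le u^2$, and so $\Delta\Lambda\ge\omega u-2u^2$. The second derivative of $G$ at $z\ge9$ is at most $-1/(z^2\log z)$, and $M$ at most doubles in one step. Hence, once $M$ is large,
\[
\Delta G(M)\le\omega u-\frac{(M')^2}{8M^2\log(2M)}\le\omega u-2u^2 .
\]
So $\Lambda-G(M)$ is eventually non-decreasing and $\Lambda\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}(b)]
Let $A=[0,1]$ and $B\subseteq[0,1]$. Fix $k$ and $n$, and put $\rho=2^{-n}$. Since the lower box dimension is zero, we can choose $x=x_{k,n}>0$ with
\[
(2\nu(x/k))^k\le x^{-1/4},\qquad 64x^{1/4}\le\rho .
\]
For any weights $\lambda_i\le1$, every point of $S_k$ is within $x$ of a set $T$ of at most $x^{-1/4}$ points. So $[x^{1/2},2x^{1/2}]$ contains an open interval of length $x^{3/4}/2$ that misses $T$. Its middle half is an interval $[y,y+\ell]$ with $\ell=x^{3/4}/4\le y\le\rho$. It is at distance at least $x^{3/4}/8-x\ge x$ from $S_k$.

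Cut $J_n$ into $\lceil y/\ell\rceil$ equal intervals, and on the one with left endpoint $s$ use the wager $y/s\le1$. Every rung lies in $[y,y+\ell]$. So the margin is at least $x$, and the cost is at most $4y^2/\ell\le64x^{1/4}\le2^{-n}$. Apply Lemma~\ref{lem:diagonal} with $c_{k,n}=2^{-n}$, and then Lemma~\ref{lem:pool} with $\lambda_i=L_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:union}]
Choose $C\ge1$ such that $y-\down y\le Cz^{1-c}$ whenever $0\le y\le z$ and $z\ge1$. Let $M$ be a martingale with wagers in $\{0\}\cup[1,\infty)$. We may assume $M\ge1$. Put $u=M'/(16M)$ and $K=32/c$. Take $k$ helpers from Lemma~\ref{lem:helpers}, with $k$ so large that $(\sup\eta)^k\le1/K$. Then $K|v|\le|u|\le1/16$.

For each integer $l\ge1$ define a positive $B$-martingale $N=N_l$ by
\[
N(\ve)=l,\qquad N'=\sign(v)\down{K|v|N}.
\]
When $N\ge1$ we have $\frac1K\Delta\log N\ge\omega v-u^2-CN^{-c}$. Since $\log(1+z)\le z-z^2/4$ for $-1<z\le1$, we also have $\frac1{16}\Delta\log M\le\omega u-4u^2$. So the function
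\[
\Psi=\Lambda+\tfrac1K\log N-\tfrac1{16}\log M
\]
satisfies $\Delta\Psi\ge2u^2-CN^{-c}$. If $M'=0$, then $\Delta\Psi=0$, and otherwise $|u|\ge1/(16M)$. Thus $\Delta\Psi\ge0$ whenever $N^c\ge128CM^2$.

Fix $X\in\Succ(M)$. By Lemma~\ref{lem:upcross} we may assume that $\Lambda\le\Lambda^*$ along $X$, for a constant $\Lambda^*$. The helpers, and hence $\Lambda^*$, do not depend on $l$. At any time when $\Psi\ge\Psi(\ve)$,
\[
N\ge l\,e^{-K\Lambda^*}\bigl(M/M(\ve)\bigr)^{2/c}.
\]
If $l$ is large enough, this implies $N^c\ge128CM^2$. By induction, then, $\Psi\ge\Psi(\ve)$ at all times. So $N_l$ succeeds on $X$.
\end{proof}

\section{Proof of Theorem~\ref{thm:single}}\label{sec:single}
Normalize so that $A\subseteq\{0\}\cup[\alpha,1]$, with $\alpha>0$ and $1\in A$. A divergent sequence lets the regular gambler stay above an unbounded concave function of gambler 0's wealth. If there is no such sequence, we find a ladder.

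Suppose first that the sequence exists. Call $j\ge3$ \emph{good} if
\[
r_j+r_{j+2}\le2r_{j+1}\qquad\text{or}\qquad r_{j-2}+r_j\ge2r_{j-1}.
\]
For every $j\ge3$, one of $j$ and $j+2$ is good. So there are good indices $j_1<j_2<\cdots$ whose successive differences lie between $2$ and $4$. Let $g(0)=0$, and let $g$ be continuous with slope $r_{j_i}$ on $[(i-1)\alpha/2,i\alpha/2]$. Then $g(m)\to\infty$.

Let $m$ lie in the $i$th of these intervals, write $j=j_i$, and let $a\in A$ with $0<a\le m$. At least half of $[m,m+a]$ lies after that interval, and at least half of $[m-a,m]$ lies before it. Hence
\[
g(m+a)-g(m)\le a\,\frac{r_j+r_{j+2}}2,\qquad g(m)-g(m-a)\ge a\,\frac{r_{j-2}+r_j}2 .
\]
As $j$ is good, the interval between these two bounds contains $[ar_{j+1},ar_j]$ or $[ar_j,ar_{j-1}]$. So it contains some $b\in B$. Given a non-negative $(A\cup\{0\})$-martingale $M$, let $N$ start with $g(M(\ve))$. When $M$ has value $m$ and bets $a>0$, let $N$ bet $b$ on the same side, and otherwise let it pass. Then $N\ge g(M)\ge0$ at every string, so $\Succ(N)\supseteq\Succ(M)$.

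Now suppose that there is no such sequence. Then no single point is blocked. As $B$ is closed, every unblocked interval remains unblocked when slightly enlarged. Put
\[
\phi(r)=\inf\{s\in(0,r]:[s,r]\text{ is not blocked}\}<r .
\]
If $\phi(r)>0$, then $[\phi(r),r]$ is blocked. Start from any $s_0>0$ and let $s_{j+1}=\phi(s_j)$. If this would give $0$, continue by halving from then on. The resulting sequence is summable, by our assumption or because it is eventually geometric. For $s_{j+1}<s\le s_j$ the interval $[s,s_j]$ is unblocked, and for $s$ close to $s_{j+1}$ so is $[s_{j+1},s]$. Hence $B\cup(-B)$ has a complete ladder with first slope $s_0$ and cost at most $2\sum_js_j$.

Let $M$ start with $3$ and bet $1$ on heads until the first tails. After $\head^T\tail$ it has $T+2$. From there it follows Lemma~\ref{lem:ladder}, with $m_1=T+2$ and a ladder whose first slope is $3^T$. A non-negative $B$-martingale $N$ satisfies
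\[
N(\head^T\tail)\le2^{T+1}N(\ve)\le3^T\le3^T(m_1-a_1)
\]
for large $T$. So $N$ is bounded along some $X\in\Succ(M)$ that begins with $\head^T\tail$. \qed

\section{Extensions and Further Research}\label{sec:further}
\subsection{Extensions}
In Theorems~\ref{thm:index}, \ref{thm:grid} and~\ref{thm:universal}(b), the evading martingale always bets on heads, and its wager depends only on its current value. The casino needs only the current bets, and it keeps every regular gambler bounded. Theorem~\ref{thm:index} also applies to an unbounded $A$, through any bounded subset that satisfies its hypotheses.

\subsection{Further research}
The index does not decide anticipation for all bounded pairs. For $A=\{1,3\}$ and $B=[1,2]$ it is positive, and yet $A$ evades $B$ by (F2). Our theorems thus complement (F2) and do not contain it, and Theorem~\ref{thm:union} rules out the obvious common generalization. The following questions remain.
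\begin{itemize}
\item What is the exact criterion for a sequence that is asymptotically geometric but does not lie in a grid?
\item What replaces Theorem~\ref{thm:spread} when $A$ also accumulates at zero?
\item Does Theorem~\ref{thm:grid} hold for unbounded subsets of a grid, with a suitable bound on the ratio in the definition of $q$?
\end{itemize}

\begin{thebibliography}{}
\bibitem[Barmpalias and Fang(2020)]{bf}
Barmpalias, G. and Fang, N. (2020).
\newblock Granularity of Wagers in Games and the Possibility of Saving.
\newblock {\em Information and Computation}, 275. arXiv:1810.05372.

\bibitem[Barmpalias et~al.(2020)]{bfl}
Barmpalias, G., Fang, N., and Lewis-Pye, A. (2020).
\newblock Monotonous Betting Strategies in Warped Casinos.
\newblock {\em Information and Computation}, 271. arXiv:1807.04635.

\bibitem[Bavly and Peretz(2015)]{bp}
Bavly, G. and Peretz, R. (2015).
\newblock How to Gamble Against All Odds.
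\newblock {\em Games and Economic Behavior}, 94:157--168. arXiv:1311.2109.

\bibitem[Bienvenu et~al.(2012)]{bst}
Bienvenu, L., Stephan, F., and Teutsch, J. (2012).
\newblock How Powerful Are Integer-Valued Martingales?
\newblock {\em Theory of Computing Systems}, 51(3):330--351.

\bibitem[Chalcraft et~al.(2012)]{chalcraft}
Chalcraft, A., Dougherty, R., Freiling, C., and Teutsch, J. (2012).
\newblock How to Build a Probability-Free Casino.
\newblock {\em Information and Computation}, 211:160--164.

\bibitem[Marstrand(1954)]{marstrand}
Marstrand, J. M. (1954).
\newblock Some Fundamental Geometrical Properties of Plane Sets of Fractional Dimensions.
\newblock {\em Proceedings of the London Mathematical Society (3)}, 4:257--302.

\bibitem[Peretz(2015)]{peretz}
Peretz, R. (2015).
\newblock Effective Martingales with Restricted Wagers.
\newblock {\em Information and Computation}, 245:152--164. arXiv:1301.7465.
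\end{thebibliography}
\end{document}
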